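\documentclass[10pt,leqno,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\W}{\mathbf{W}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\LTT}{\mathbf{LTT_W}}
\newcommand{\It}{\mathtt{It}}
\newcommand{\Tr}{\mathtt{Tr}}
\newcommand{\Det}{\mathtt{Det}}
\newcommand{\ord}{\mathtt{ord}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon_0}

\title[Weyl's continuum with Kripke--Feferman strength.]{Weyl's continuum with Kripke--Feferman strength.\\ {\normalfont A proof-theoretic analysis of the principle of iteration.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

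\begin{document}
\maketitle

\begin{abstract}
The system of Weyl's \emph{Das Kontinuum} is often identified with $\mathbf{ACA}_0$. It contains, however, a principle of iteration for sets of every order, whose strength has remained undetermined. We adapt to Weyl's sets the method by which Fischer, Nicolai and Dopico obtain classical strength for nonclassical truth, with sets of higher order doing the work of their conditional. We show that Weyl's system has the arithmetical theorems of the Kripke--Feferman theory and the ordinal $\vp_{\eps}0$, whether or not induction is restricted to formulas without set quantifiers. The same analysis applies to the formalization $\LTT$ of Adams and Luo. The fragment with sets of order at most $n$ has ordinal $\vp_{\omega_n}0$. Finally, Feferman's substitution rule raises none of these bounds for Weyl's system and its fragments.
\end{abstract}

\section{Introduction}

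The question of what can be proved in Hermann Weyl's \emph{Das Kontinuum} \cite{wey18} has accompanied the modern study of predicativity. Weyl forms sets of numbers, sets of such sets, and so on, by means of formulas whose quantifiers range over numbers only. He also adopts a \emph{principle of iteration}: an operation on the sets of any one category may be applied $k$ times, with $k$ a variable that can later be quantified. If iteration is left out and induction is restricted, one arrives at a conservative extension of Peano arithmetic such as $\mathbf{ACA}_0$. Our concern is with what happens when iteration is left in.

Weyl did not give a formal system, and there are several reconstructions. Feferman \cite{fef88} argued for one close to $\mathbf{ACA}_0$, while observing that iteration leads beyond the arithmetical sets. Adams and Luo \cite{al10a,al10b} formalized the book in a type theory $\LTT$. They point out that Weyl iterates an operation on sets of sets when he defines cardinality, and that he applies induction to formulas with set quantifiers. They show that $\LTT$ contains $\mathbf{ACA}$ and conjecture that it is stronger \cite[\S2.3]{al10b}. Avron \cite{avr20} has also contested the identification with $\mathbf{ACA}_0$. As far as we know, two questions have remained open: what the exact strength of the system is, and whether it depends on the disputed reading of induction.

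We answer both with an idea from the theory of truth. The nonclassical theory $\mathbf{PKF}$ defines ramified truth predicates only below $\omega^\omega$ \cite{hh06}. Fischer, Nicolai and Dopico \cite{fnd20} add a conditional that stays outside the scope of the truth predicate. The passage from level $\xi$ to level $\xi+\omega^\theta$ then becomes a formula, Gentzen's jump, to which induction applies. Their theory $\mathbf{KFL}$ thereby proves the determinateness of all ramified languages below $\eps$, and matches the Kripke--Feferman theory $\mathbf{KF}$. Weyl's system has the same shape. Formulas with set quantifiers may be used in proofs but not in definitions, and a set of higher order can carry out the passage from $\xi$ to $\xi+\omega^\theta$.

More precisely, we use the jump twice. Applied to the statement that a set is a hierarchy, it yields closed terms for all arithmetical hierarchies of length below $\eps$ (Theorem \ref{thm:hier}). Applied to the determinateness of sentences, it shows that Weyl's terms reach no further (Lemma \ref{lem:fund}). Each order of sets accounts for exactly one exponential, and unrestricted induction can be eliminated from the lower bound (Proposition \ref{prop:hull}). This gives the ordinal $\vp_{\omega_n}0$ for sets of order at most $n$ and $\vp_{\eps}0$ for the whole system, on either reading of induction (Theorem \ref{thm:main}). We then obtain the strength of $\LTT$ (Theorem \ref{thm:ltt}), and treat the schematic extension (Proposition \ref{prop:schem}).

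The closest earlier result is Feferman's theorem that finite-type arithmetic with the non-constructive $\mu$-operator has the strength of arithmetical comprehension iterated below $\eps$ \cite{fef77,af98}. It offers another route to the upper bound for the whole system. It does not as it stands give the lower bound, since Weyl's sets come without characteristic functions or choice, nor the bounds for the separate orders. The exchange between type level and length of recursion goes back to Tait, Parsons and Schwichtenberg \cite{tai65,par72,sch75}, and the computational reading of Gentzen's jump is developed by Hancock \cite{han00}. Our upper bound borrows vectors of ordinals from Howard \cite{how70} and hereditary extensionality from Gandy \cite{gan56}.

\section{Weyl's system}

In this section we give a spare formalization of Weyl's principles, and compare the two readings of induction.

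\subsection{$\W$}
Let $\mathcal L$ be the language of first-order arithmetic with a unary predicate $P$ and with symbols for finitely many primitive recursive functions, enough for the coding below. Its formulas are called \emph{arithmetical}. There are no special axioms for $P$, so a theorem $\vp(P)$ amounts to a $\Pi^1_1$ statement.

\begin{definition}[The language]
The \emph{categories} are $\iota$, the category of numbers, and the \emph{set categories} $[\tau_1,\dots,\tau_r]$, for $r\geq1$ and categories $\tau_i$. We put $\ord(\iota)=0$ and $\ord[\vec\tau]=1+\max_i\ord(\tau_i)$. The terms of category $\iota$ are those of $\mathcal L$. Set terms and \emph{definite} formulas are generated together:
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are variables of every set category, and $P$ is a constant of category $[\iota]$.
\item Equations between number terms are definite. So is $S(\vec t\,)$, for $S$ of category $[\vec\tau]$ and $\vec t$ of categories $\vec\tau$. Definite formulas are closed under $\neg$, $\vee$ and $\forall x^\iota$.
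\item If $\vp$ is definite and $\vec x$ are distinct variables of categories $\vec\tau$, then $\{\vec x\mid\vp\}$ is a term of category $[\vec\tau]$.
\item If $t$ is a number term and $S,F,X$ have the same set category, then $\It(t;S;kX.F)$ is a term of that category. The variables $k^\iota$ and $X$ are bound in $F$.
\end{enumerate}
Arbitrary formulas are built from definite ones by $\neg$, $\vee$ and $\forall$ over any category.
\end{definition}

The remaining logical symbols are defined as usual. We write $S\doteq S'$ for $\forall\vec x\,(S(\vec x)\lra S'(\vec x))$. This formula is not definite when $S$ has order greater than $1$. The default term $o$ of a category is $0$ or $\{\vec x\mid 0=1\}$.

\begin{definition}[The theories]
$\W$ is based on classical many-sorted logic in Hilbert style, with quantifiers instantiated by arbitrary terms. It has the equality axioms for numbers, the axioms for the function symbols of $\mathcal L$, and the schemata
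\begin{align}
\tag{\tt Abs}&\{\vec x\mid\vp\}(\vec t\,)\lra\vp[\vec t/\vec x],\\
\tag{\tt It0}&\It(0;S;kX.F)(\vec t\,)\lra S(\vec t\,),\\
\tag{\tt It1}&\It(s+1;S;kX.F)(\vec t\,)\lra F[s/k,\ \It(s;S;kX.F)/X](\vec t\,),\\
\tag{\tt Ext}&S\doteq S'\ra(\vp[S/X]\lra\vp[S'/X])\quad\text{for definite }\vp,\\
\tag{\tt Ind}&\psi(0)\wedge\forall k(\psi(k)\ra\psi(k+1))\ra\forall k\,\psi(k).
\end{align}
$\W_0$ has {\tt Ind} only for definite $\psi$, with parameters of any category. $\W_-$ is $\W$ without {\tt Ext}. For $n\geq1$, the theories $\W^n$, $\W^n_0$, $\W^n_-$ are the restrictions to categories of order at most $n$.
\end{definition}

\subsection{Semantics}
In the \emph{full structure}, $\iota$ is $\N$, the category $[\vec\tau]$ is the power set of the product of the $\tau_i$, and $P$ is any set of numbers. Abstraction terms have their evident meaning and $\It$ is interpreted by recursion on its first argument. All axioms of $\W$ hold in it.

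\subsection{Induction and definite formulas}
A proof mentions only finitely many terms. By iteration we can enumerate a family of sets closed under them, and quantifiers over that family are number quantifiers.

\begin{proposition}\label{prop:hull}
Every definite sentence provable in $\W^n_-$ is provable in $\W^n_0$.
\end{proposition}

\begin{proof}
Fix a proof in $\W^n_-$. Let $\sigma_q=[\vec\sigma_q]$, for $1\le q\le r$, be the set categories occurring in it. Let $t_1,\dots,t_p$ be the set terms by which it instantiates quantifiers. Write $t_j=t_j[\vec z,\vec X]$, displaying the free number and set variables, and let $\sigma_{q_j}$ be its category. We work in $\W^n_0$.

The category $[\iota,\iota,\vec\sigma_1,\dots,\vec\sigma_r]$ has order at most $n$. For $R$ of this category put
\[
R_q(i):=\{\vec y_q\mid R(q,i,\vec o,\dots,\vec y_q,\dots,\vec o\,)\}.
\]
Let $R(\vec\imath\,)$ be the list of such terms with categories matching $\vec X$. Let $G(R)$ be the abstraction over $q,i,\vec y_1,\dots,\vec y_r$ of the definite formula
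\[
\exists i'\big(i=2i'\wedge R(q,i',\vec y_1,\dots,\vec y_r)\big)\vee\bigvee_{j\le p}\exists\vec z\,\exists\vec\imath\,\big(q=q_j\wedge i=2(j,\vec z,\vec\imath\,)+1\wedge t_j[\vec z,R(\vec\imath\,)](\vec y_{q_j})\big),
\]
where $(j,\vec z,\vec\imath\,)$ is a sequence code. For $R^k:=\It(k;o;kR.G(R))$, the axioms {\tt Abs} and {\tt It1} give
\begin{equation}\label{eq:hull}
R^{k+1}_q(2i)\doteq R^k_q(i),\qquad R^{k+1}_{q_j}(2(j,\vec z,\vec\imath\,)+1)\doteq t_j[\vec z,R^k(\vec\imath\,)].
\end{equation}
With $\vec y$ held fixed, $R^{k+m}_q(2^mi)(\vec y)\lra R^k_q(i)(\vec y)$ is definite, and follows by induction on $m$. Hence $R^{k+m}_q(2^mi)\doteq R^k_q(i)$.

Put $E_q(l):=R^{(l)_0}_q((l)_1)$. Any finitely many sets $E_q(l)$ can be moved, up to $\doteq$, to a common stage $k$. So {\tt Ext} and \eqref{eq:hull} yield, for each $j\le p$,
\begin{equation}\label{eq:closed}
\forall\vec z\,\forall\vec l\,\exists l'\ \big(E_{q_j}(l')\doteq t_j[\vec z,E(\vec l\,)]\big).
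\end{equation}

Now translate the given proof. Replace each free or quantified variable $X$ of category $\sigma_q$ by $E_q(l_X)$, with $l_X$ a new number variable, and replace $\forall X$ by $\forall l_X$. Variables bound by abstraction or by $\It$ are left alone. Every formula becomes definite, so instances of {\tt Ind} become axioms of $\W^n_0$. An axiom $\forall X\psi\ra\psi[t_j/X]$ becomes a consequence of \eqref{eq:closed} and {\tt Ext}. All other axioms, and the rules, turn into instances of the same kind or of their counterparts for number quantifiers. A definite sentence is its own translation.
\end{proof}

\section{Hierarchies in $\W$}

\subsection{Ordinals and iterated comprehension}
We use a standard notation system for the ordinals below $\Gamma_0$, in which every number is a notation and $\prec$ is the ordering \cite{sch77}. Its elementary properties are used without comment. Put $\omega_0(d)=d$, $\omega_{n+1}(d)=\omega^{\omega_n(d)}$ and $\omega_n=\omega_n(1)$. Thus $\omega_2=\omega^\omega$ and $\sup_d\omega_n(d)=\omega_{n+1}$.

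By Gentzen's theorem, a theory with full induction proves transfinite induction up to each $\alpha\prec\eps$ for all its formulas \cite{gen43}; see also \cite[Theorem 1]{fnd20}. The ordinal $|\mathbf T|$ of a theory is the supremum of the $\alpha$ for which $\mathbf T$ proves transfinite induction for $P$ up to $\alpha$.

An \emph{operator form} $\A(X,\xi,u)$ is a formula of $\mathcal L$ extended by a binary predicate $X$, whose free variables are among $\xi,u$. We write $\A(X^{\prec\xi},\xi,u)$ for the result of replacing each atom $X(s,t)$ by $s\prec\xi\wedge X(s,t)$.

\begin{definition}
For $\alpha\prec\eps$, the theory $\HH_\alpha$ extends Peano arithmetic in $\mathcal L$ by a binary predicate $H_\A$ for each operator form, induction for all formulas, and the axioms
\[
\xi\prec\alpha\ra\big(H_\A(\xi,u)\lra\A(H_\A^{\prec\xi},\xi,u)\big).
\]
$\HH_{<\gamma}$ is the union of the $\HH_\alpha$ with $\alpha\prec\gamma$.
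\end{definition}

These are the usual first-order theories of iterated arithmetical comprehension (cf.\ \cite{rs02}). We rely on the following classical facts about them \cite{fef64,sch77,fef91,hal14}. For $n\geq1$,
\begin{equation}\label{eq:known}
|\HH_{<\omega_{n+1}}|=\vp_{\omega_n}0\qquad\text{and}\qquad|\HH_{<\eps}|=\vp_{\eps}0.
\end{equation}
Moreover, $\HH_{<\eps}$ has the same $P$-free arithmetical theorems as ramified truth below $\eps$ and as $\mathbf{KF}$.

\subsection{Gentzen's jump and iteration}
We now show that Weyl's terms define the predicates $H_\A$.

\begin{theorem}\label{thm:hier}
Let $n,d\ge1$, let $\alpha=\omega_n(d)$, and let $\A$ be an operator form. There is a closed term $h$ of category $[\iota,\iota]$ such that $\W^n_-$ proves
\[
\xi\prec\alpha\ra\big(h(\xi,u)\lra\A(h^{\prec\xi},\xi,u)\big).
\]
\end{theorem}

Fix $n$, $\alpha$ and $\A$. Until the end of the section, terms and proofs are those of $\W^n_-$. We first isolate the properties that the jump preserves. One should read $C(x,\xi)$ as saying that $x$ reaches level $\xi$.

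\begin{definition}
A \emph{gauge} on a set category $\tau$ is a formula $C(x^\tau,\xi)$ for which the following are provable:
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item $x\doteq y\wedge\eta\preceq\xi\wedge C(x,\xi)\ra C(y,\eta)$;
\item $C(Z,0)$, for some closed term $Z$;
\item $C(x,\xi)\ra C(N(\xi,x),\xi+1)$, for some term $N$ with no other free variables;
\item for all terms $t(k)$ of category $\tau$ and $s(k)$ of category $\iota$,
\[
\forall k\,C(t(k),s(k))\wedge\forall\eta\prec\xi\,\exists k\,(\eta\prec s(k))\ra C(L,\xi),
\]
for some term $L$ whose free variables are among those of $t$ and $s$ other than $k$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:base}
The following formula is a gauge on $[\iota,\iota]$:
\[
C_0(X,\xi):=\forall\eta\big(\eta\prec\xi\wedge\eta\prec\alpha\ra\forall u\,(X(\eta,u)\lra\A(X^{\prec\eta},\eta,u))\big).
\]
\end{lemma}

\begin{proof}
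Since $X$ occurs in $C_0$ only as a predicate, (G1) holds without {\tt Ext}. Any closed term satisfies (G2). For (G3) take
\[
N(\xi,X):=\{\eta,u\mid(\eta\prec\xi\wedge X(\eta,u))\vee(\eta=\xi\wedge\A(X^{\prec\xi},\xi,u))\}.
\]
For (G4) take $L:=\{\eta,u\mid\exists k\,(\eta\prec s(k)\wedge t(k)(\eta,u))\}$, and assume the antecedent. By transfinite induction up to $\alpha$, the sets $t(k)$ and $t(k')$ agree on every row $\eta$ below $s(k)$, $s(k')$ and $\alpha$. Given $\eta$ below $\xi$ and $\alpha$, choose $k$ with $\eta\prec s(k)$. Then $L$ agrees with $t(k)$ on all rows $\preceq\eta$, so it satisfies the required equivalence at $\eta$.
\end{proof}

For a gauge $C$ on $\tau$ and a term $F(\xi,x)$ of category $\tau$, the \emph{jump formula} is
\[
\mathcal J_C(F,\theta):=\forall\xi\,\forall x\,\big(C(x,\xi)\ra C(F(\xi,x),\xi+\omega^\theta)\big).
\]
This is Gentzen's formula, supplied with a witness $F$. Condition (G3) says that $\mathcal J_C(N,0)$ holds.

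\begin{lemma}\label{lem:succ}
For each $F$ there is a term $F'(\xi,x)$, whose other free variables are $\theta$ and those of $F$, such that $\mathcal J_C(F,\theta)\ra\mathcal J_C(F',\theta+1)$ is provable.
\end{lemma}

\begin{proof}
Put $t(k):=\It(k;x;jY.F(\xi+\omega^\theta\cdot j,Y))$. Assume $\mathcal J_C(F,\theta)$ and $C(x,\xi)$. We have $t(0)\doteq x$ and $t(k+1)\doteq F(\xi+\omega^\theta\cdot k,t(k))$. So (G1) and induction on $k$ give $\forall k\,C(t(k),\xi+\omega^\theta\cdot k)$. Every $\eta\prec\xi+\omega^{\theta+1}$ lies below some $\xi+\omega^\theta\cdot k$. Hence the term $L$ of (G4) can be taken as $F'$.
\end{proof}

The next step turns the witness into an object. For $\tau=[\vec\tau]$ let $\tau^+:=[\iota,\tau,\vec\tau]$, which has order $\ord(\tau)+1$. For $f$ of category $\tau^+$ and $F(\xi,x)$ of category $\tau$, put
\[
f\cdot\xi\cdot x:=\{\vec y\mid f(\xi,x,\vec y)\},\qquad\widehat F:=\{\xi,x,\vec y\mid F(\xi,x)(\vec y)\}.
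\]
By {\tt Abs} we have $\widehat F\cdot\xi\cdot x\doteq F(\xi,x)$.

\begin{lemma}\label{lem:jump}
If $C$ is a gauge on $\tau$ and $\ord(\tau)<n$, then $C^+(f,\theta):=\mathcal J_C(f\cdot\xi\cdot x,\theta)$ is a gauge on $\tau^+$.
\end{lemma}

\begin{proof}
If $f\doteq g$, then $f\cdot\xi\cdot x\doteq g\cdot\xi\cdot x$ by {\tt Abs}. So (G1) follows from (G1) for $C$ and the monotonicity of $\xi+\omega^\theta$ in $\theta$. For the same reason, $C^+(\widehat F,\theta)$ is equivalent to $\mathcal J_C(F,\theta)$. Thus $\widehat N$ satisfies (G2). For (G3) take $\widehat{F'}$, where $F'$ comes from Lemma \ref{lem:succ} applied to $f\cdot\xi\cdot x$.

For (G4), assume $\forall k\,C^+(t(k),s(k))$ and $\forall\eta\prec\theta\,\exists k\,(\eta\prec s(k))$. If $C(x,\xi)$, then
\[
\forall k\,C\big(t(k)\cdot\xi\cdot x,\ \xi+\omega^{s(k)}\big).
\]
We check that every $\zeta\prec\xi+\omega^\theta$ lies below some $\xi+\omega^{s(k)}$. If $\zeta\preceq\xi$, any $k$ will do. Otherwise $\zeta=\xi+\zeta'$, where the leading exponent $\eta$ of $\zeta'$ is below $\theta$, and we choose $k$ with $\eta\prec s(k)$. Now (G4) for $C$ provides a term $L(\xi,x)$ with $\mathcal J_C(L,\theta)$, and $\widehat L$ is as required.
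\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hier}]
By Lemmas \ref{lem:base} and \ref{lem:jump}, the formulas $C_0$ and $C_{j+1}:=C_j^+$, for $j+1<n$, are gauges. The category of $C_j$ has order $j+1$. Let $Z_j$ be its term from (G2).

Starting from (G3) for $C_{n-1}$, we apply Lemma \ref{lem:succ} $d$ times and get a term $F$ with $\mathcal J_{C_{n-1}}(F,d)$. The closed term $h_{n-1}:=F(0,Z_{n-1})$ therefore satisfies $C_{n-1}(h_{n-1},\omega^d)$. In general, $C_{j+1}(h_{j+1},\theta)$ implies $C_j(h_j,\omega^\theta)$ for $h_j:=h_{j+1}\cdot0\cdot Z_j$. After $n-1$ such steps we reach $C_0(h_0,\omega_n(d))$, and we take $h:=h_0$.
\end{proof}

\section{The strength of $\W$}

The following is our main result.

\begin{theorem}\label{thm:main}
For every $n\ge1$, the theories $\W^n_0$, $\W^n_-$, $\W^n$ and $\HH_{<\omega_{n+1}}$ prove the same arithmetical sentences. Hence so do $\W_0$, $\W_-$, $\W$ and $\HH_{<\eps}$.
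\end{theorem}

\subsection{Proof theory: lower bound}

\begin{corollary}\label{cor:lower}
Every arithmetical theorem of $\HH_{<\omega_{n+1}}$ is provable in $\W^n_-$ and in $\W^n_0$.
\end{corollary}

\begin{proof}
A given proof takes place in some $\HH_{\omega_n(d)}$. Replacing each $H_\A$ by the term of Theorem \ref{thm:hier}, we obtain a proof in $\W^n_-$. Now apply Proposition \ref{prop:hull}.
\end{proof}

\subsection{Proof theory: upper bound}
We interpret sets by closed terms, and evaluate definite sentences by a ramified truth predicate. The work lies in bounding the number of levels.

Assign an ordinal $\delta(e)\prec\omega^\omega$ to each term and definite formula $e$. Number terms, equations, variables and $P$ get $0$. The term $\It(t;S;kX.F)$ gets $(\max(\delta(S),\delta(F))+1)\cdot\omega$. Any other expression gets the successor of the largest value of its immediate constituents.

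Fix a proof in $\W^n$. Choose $d\ge1$ such that $\delta(e)\prec\omega^d$ for every term and definite formula occurring in it. Put
\[
\lambda_n:=\omega^d,\qquad\lambda_i:=\omega^{\lambda_{i+1}}\quad(1\le i<n),\qquad\alpha:=\lambda_1=\omega_n(d).
\]
Each $\lambda_i$ is closed under addition. We work in $\HH_\alpha$.

Expressions of $\W^n$ are coded up to renaming of bound variables, and every closed number subterm is identified with the numeral of its value. In this subsection, a \emph{sentence} is the code of a closed definite formula. The \emph{components} of a sentence are as follows:
\begin{itemize}[label=-]
\item equations and sentences $P(k)$ have none;
\item those of $\neg\vp$ and $\vp\vee\psi$ are the immediate subformulas, and those of $\forall x\vp$ are the numerical instances;
\item a sentence $S(\vec t\,)$, with $S$ an abstraction or an iteration, has one component, the right-hand side of the matching instance of {\tt Abs}, {\tt It0} or {\tt It1}.
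\end{itemize}
The \emph{clause} for a sentence computes its truth value from those of its components. It is the Tarskian one in the first two cases, and copies the value of the component in the third. For $\xi\prec\alpha$ define
\begin{align*}
\Det(\xi,e)&\lra\text{every component $c$ of $e$ satisfies }\exists\eta\prec\xi\,\Det(\eta,c),\\
\Tr(\xi,e)&\lra\Det(\xi,e)\wedge\text{the clause for $e$ holds with respect to }\Tr^{\prec\xi},
\end{align*}
where $\Tr^{\prec\xi}(c):=\exists\eta\prec\xi\,\Tr(\eta,c)$. After unfolding $\Det(\xi,e)$ in the second line, both right-hand sides refer only to earlier levels. So the two predicates are sections of a single $H_\A$. We write $\Tr(e)$ for $\Tr^{\prec\alpha}(e)$.

\begin{lemma}\label{lem:truth}
If $\xi\preceq\eta\prec\alpha$ and $\Det(\xi,e)$, then $\Det(\eta,e)$, and $\Tr(\xi,e)\lra\Tr(\eta,e)$. Consequently, $\Tr$ satisfies the clause for every $e$ that is determinate at some level below $\alpha$.
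\end{lemma}

\begin{proof}
The claim about $\Det$ is immediate. For $\Tr$ we use transfinite induction on $\eta$. It suffices to show $\Tr^{\prec\eta}(c)\ra\Tr^{\prec\xi}(c)$ for each component $c$ of $e$. Let $\Det(\zeta',c)$ with $\zeta'\prec\xi$, and $\Tr(\zeta,c)$ with $\zeta\prec\eta$. If $\zeta\prec\xi$ we are done. Otherwise $\zeta'\prec\zeta$, and the induction hypothesis for $\zeta$ gives $\Tr(\zeta',c)$.

It follows that $\Det(\xi,e)$ implies $\Tr(e)\lra\Tr(\xi,e)$, and $\Tr(c)\lra\Tr^{\prec\xi}(c)$ for the components $c$. This gives the last claim.
\end{proof}

We abbreviate $\Det(\beta,e)\wedge\Det(\beta,e')\wedge(\Tr(e)\lra\Tr(e'))$ by $e\approx_\beta e'$. A \emph{vector} is a sequence $\vec a=(a_1,\dots,a_m)$ with $m\le n$ and $a_i\prec\lambda_i$. Put
\[
\langle a_m\rangle:=a_m,\qquad\langle a_i,\dots,a_m\rangle:=a_i+\omega^{\langle a_{i+1},\dots,a_m\rangle}.
\]
This ordinal is below $\lambda_i$, and is strictly increasing in $a_m$. The next definition iterates the jump, starting from $\approx$.

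\begin{definition}
By recursion on categories we define a relation $s\sim_{\vec a}s'$ between closed terms of the same category. For order $m$ it depends only on $a_1,\dots,a_m$. Numerals are related if they are identical. For order $m\geq1$, we let $s\sim_{\vec a}s'$ hold if
\[
s(\vec u)\approx_{\langle b_1,\dots,b_{m-1},a_m\rangle}s'(\vec u\,')
\]
whenever $\vec b=(b_1,\dots,b_{m-1})$ is a vector with $b_i\succeq a_i$ for all $i<m$, and $u_j\sim_{\vec b}u'_j$ for all $j$.
\end{definition}

For each category this is a formula of $\HH_\alpha$. The relation $\sim_{\vec a}$ grows when $\vec a$ is increased coordinatewise. By induction on categories it is symmetric and transitive; for transitivity one uses that $u\sim_{\vec b}u'$ implies $u'\sim_{\vec b}u'$ at lower order.

For a vector $\vec a$ of length $n$ and $\delta\prec\omega^d$, put
\[
a_i[\delta]:=\langle a_i,\dots,a_{n-1},a_n+\delta\rangle.
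\]
Then $a_i\preceq a_i[\delta]\prec\lambda_i$, and $a_i[\delta]$ is strictly increasing in $\delta$. An \emph{assignment} $\rho$ maps the variables under consideration to closed terms of their categories, and $e\rho$ is the result of substituting these in $e$. We write $\rho\sim_{\vec a}\rho'$ if the values of each variable are so related.

\begin{lemma}\label{lem:fund}
For each definite formula $\vp$ and each set term $S$ of order $m$ occurring in the given proof, $\HH_\alpha$ proves that $\rho\sim_{\vec a}\rho'$ implies
\[
\vp\rho\approx_{a_1[\delta(\vp)]}\vp\rho'\qquad\text{and}\qquad S\rho\sim_{(a_1,\dots,a_{m-1},\,a_m[\delta(S)])}S\rho'.
\]
\end{lemma}

\begin{proof}
We use an external induction on the expression, for all $\vec a,\rho,\rho'$ at once. A number term has the same value under $\rho$ and $\rho'$, which settles equations and $P$. Variables are covered by the hypothesis. In the remaining cases let $\delta$ be the largest value of an immediate constituent. For connectives and number quantifiers, the components are related at $a_1[\delta]\prec a_1[\delta+1]$, and Lemma \ref{lem:truth} applies.

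\emph{Case 1}: $S(\vec t\,)$, with $S$ of order $m$. Put $b_i:=a_i[\delta]$ for $i\le m$. By the induction hypothesis and monotonicity, $t_j\rho\sim_{\vec b}t_j\rho'$ for all $j$, and $S\rho$, $S\rho'$ are related at $(a_1,\dots,a_{m-1},b_m)$. Hence the two instances of $S(\vec t\,)$ are related by $\approx$ at level $\langle b_1,\dots,b_m\rangle$. It remains to show that
\[
\langle b_i,\dots,b_m\rangle\prec a_i[\delta+1],
\]
which we do by downward induction on $i$. It is clear for $i=m$. For $i<m$ we have
\[
\langle b_i,\dots,b_m\rangle=a_i+\omega^{b_{i+1}}+\omega^{\langle b_{i+1},\dots,b_m\rangle}\prec a_i+\omega^{a_{i+1}[\delta+1]}=a_i[\delta+1],
\]
because both exponents on the left are below $a_{i+1}[\delta+1]$.

\emph{Case 2}: $\{\vec x\mid\vp\}$, of order $m$. Let $b_i\succeq a_i$ for $i<m$, and let $\vec u\sim_{\vec b}\vec u\,'$. Extend $\rho$ by $\vec x\mapsto\vec u$ and $\rho'$ by $\vec x\mapsto\vec u\,'$. The extensions are related at $(b_1,\dots,b_{m-1},a_m,\dots,a_n)$. So the corresponding instances of $\vp$ are related at level $\langle b_1,\dots,b_{m-1},a_m[\delta]\rangle$. They are the components of the two sentences that we have to compare. By Lemma \ref{lem:truth}, these are related at the larger level $\langle b_1,\dots,b_{m-1},a_m[\delta+1]\rangle$.

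\emph{Case 3}: $\It(t;S;kX.F)$, of order $m$. Let $\mu:=\omega^{a_{m+1}[\delta]}$ if $m<n$, and $\mu:=\delta$ if $m=n$. If a vector $\vec c$ differs from $\vec a$ only at place $m$, then $c_m[\delta]=c_m+\mu$. Let $I_k$ and $I'_k$ be the instances under $\rho$ and $\rho'$ of the iteration term, with the numeral $k$ in place of $t$. We show by induction on $k$, in $\HH_\alpha$, that
\begin{equation}\label{eq:iter}
I_k\sim_{(a_1,\dots,a_{m-1},\,\gamma_k)}I'_k,\qquad\text{where }\gamma_k:=a_m+(\mu+1)\cdot(k+1).
\end{equation}
All $\gamma_k$ are below $\lambda_m$. The terms $S\rho$ and $S\rho'$ are related with last coordinate $a_m+\mu$, and $S\rho(\vec u)$ is the component of $I_0(\vec u)$. Increasing the last coordinate by one, as in Case 2, gives \eqref{eq:iter} for $k=0$.

Assume \eqref{eq:iter} for $k$. Extend $\rho$ and $\rho'$ by assigning the numeral $k$ to the counter, and $I_k$ and $I'_k$ to $X$. The extensions are related at the vector obtained from $\vec a$ by putting $\gamma_k$ at place $m$. So the two instances of $F$ are related with last coordinate $\gamma_k+\mu$. Applied to arguments, they give the components for $I_{k+1}$ and $I'_{k+1}$. These terms are therefore related with last coordinate $\gamma_k+\mu+1=\gamma_{k+1}$.

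Finally, let $\delta':=(\delta+1)\cdot\omega$. If $m=n$, then $(\mu+1)\cdot\omega=\delta'$. If $m<n$, then $(\mu+1)\cdot\omega=\omega^{a_{m+1}[\delta]+1}\preceq\omega^{a_{m+1}[\delta']}$. In both cases $\gamma_k\preceq a_m[\delta']$ for every $k$. Taking for $k$ the value of $t$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:upper}
Every arithmetical theorem of $\W^n$ is provable in $\HH_{<\omega_{n+1}}$.
\end{proposition}

\begin{proof}
We interpret the given proof in $\HH_\alpha$. An \emph{object} is a closed term $s$ such that $s\sim_{\vec a}s$ for some vector $\vec a$. Default terms are objects, and finitely many objects have a common vector. Variables range over objects. A definite formula $\vp$ is interpreted as $\Tr(\vp\rho)$, and the interpretation is extended to other formulas by commuting with the logical symbols.

By Lemma \ref{lem:fund}, under an assignment of objects every definite formula of the proof is determinate below $\alpha$, and every term of the proof becomes an object. By Lemma \ref{lem:truth}, the interpretation then commutes with the logical symbols in definite formulas as well. In particular, each arithmetical sentence of the proof is equivalent to its interpretation. Moreover, $e[t/x]\rho$ is the instance of $e$ under $\rho$ modified by $x\mapsto t\rho$. These observations verify the logical axioms and rules, and the axioms for numbers. The axioms {\tt Abs}, {\tt It0} and {\tt It1} are clauses for $\Tr$. The schema {\tt Ind} turns into induction in $\HH_\alpha$.

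For {\tt Ext}, let $s$ and $s'$ be objects of order $m$ with $\Tr(s(\vec u))\lra\Tr(s'(\vec u))$ for all objects $\vec u$. Choose a vector $\vec a$ for $s$, $s'$ and the parameters of $\vp$. Suppose that $\vec u\sim_{\vec b}\vec u\,'$, where $b_i\succeq a_i$ for $i<m$, and put $\beta=\langle b_1,\dots,b_{m-1},a_m\rangle$. Then $\vec u\,'\sim_{\vec b}\vec u\,'$, so the $u'_j$ are objects. We obtain
\[
s(\vec u)\approx_\beta s(\vec u\,')\approx_\beta s'(\vec u\,').
\]
Thus $s\sim_{\vec a}s'$. By Lemma \ref{lem:fund}, $\vp$ has the same truth value for $X\mapsto s$ as for $X\mapsto s'$.
\end{proof}

Both $\W^n_0$ and $\W^n_-$ are contained in $\W^n$. So Corollary \ref{cor:lower} and Proposition \ref{prop:upper} prove Theorem \ref{thm:main}. With \eqref{eq:known} we get:

\begin{corollary}\label{cor:ord}
$|\W^n_0|=|\W^n|=\vp_{\omega_n}0$ for all $n\geq1$, and $|\W_0|=|\W|=|\mathbf{KF}|=\vp_{\eps}0$.
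\end{corollary}

\section{The type theory $\LTT$}

We recall the system from \cite[\S3.1]{al10b}. Its types are $\N$, $A\times B$, $A\ra B$, $\mathrm{Set}(A)$, a universe $U$, and $T(M)$ for $M:U$. The universe has names $\hat\N$ and $M\mathbin{\hat\times}M'$, with $T(\hat\N)=\N$ and $T(M\mathbin{\hat\times}M')=T(M)\times T(M')$. Pairs and projections are labelled with their types. A recursor $\mathrm E_\N$ eliminates $\N$ into every family of types.

Propositional equality is available on the types $T(M)$. A proposition is \emph{small} if it quantifies only over these types, and $\{x:A\mid Q\}$ may be formed when $Q$ names a small proposition. The logic is classical, with induction for all propositions, substitution of equals, and $\eta$-rules for pairs and functions. We read the predicate $P$ as a variable of type $\mathrm{Set}(\N)$.

\begin{theorem}\label{thm:ltt}
$\LTT$ and $\HH_{<\eps}$ prove the same arithmetical sentences. Hence $|\LTT|=\vp_{\eps}0$.
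\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, it suffices to interpret $\W_-$ in $\LTT$ and $\LTT$ in $\W$, preserving arithmetical sentences.

For the first interpretation, read $\iota$ as $\N$ and $[\tau_1,\dots,\tau_r]$ as $\mathrm{Set}(\tau_1\times\dots\times\tau_r)$. Definite formulas become names of small propositions. Abstraction becomes set formation composed with projections, and $\It$ becomes $\mathrm E_\N$ for a constant family. Then {\tt Abs}, {\tt It0} and {\tt It1} hold by conversion. The arithmetical axioms are provable in $\LTT$ \cite[\S\S3.2--3.3]{al10b}, and {\tt Ind} is its induction rule.

For the second, call a type \emph{basic} if it is built by $\times$ from $\N$, $U$ and types $T(M)$. We assign to each type $A$ a set category $A^*=[\vec A]$ and a formula $x\simeq_Ay$.
\begin{itemize}[label=-]
\item For basic $A$, let $A^*=[\iota]$, and let $x\simeq_Ay$ say that $x\doteq\{i\}\doteq y$ for some number $i$.
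\item Let $(A\ra B)^*=[A^*,\vec B]$ and $f\cdot x=\{\vec v\mid f(x,\vec v)\}$. We put $f\simeq g$ if $x\simeq_Ay$ always implies $f\cdot x\simeq_Bg\cdot y$.
\item Let $\mathrm{Set}(A)^*=[A^*]$. We put $X\simeq Y$ if $x\simeq_Ay$ always implies $X(x)\lra Y(y)$.
\item For a product that is not basic, let $(A\times B)^*=[\iota,\vec A,\vec B]$. The pair of $x$ and $y$ is $\{i,\vec u,\vec v\mid(i=0\wedge x(\vec u))\vee(i\ne0\wedge y(\vec v))\}$. The projections of $p$ are $\{\vec u\mid p(0,\vec u,\vec o\,)\}$ and $\{\vec v\mid p(1,\vec o,\vec v)\}$. Two objects are related if their projections are.
\end{itemize}
Each $\simeq_A$ is symmetric and transitive, and by {\tt Ext} it respects $\doteq$. The assignment ignores the terms occurring in $A$, and gives the same result for both sides of the equations for $T$. So judgementally equal types have identical interpretations.

Next we translate terms. Zero and the two constructors of $U$ go to $\{0\}$. Successor acts on singletons by taking images. Pairing and projections at basic types act likewise, through a bijection between $\N^2$ and $\N$. At other products they are the operations above. Application goes to $f\cdot x$, and
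\begin{align*}
(\lambda x.M)^*&:=\{x,\vec v\mid M^*(\vec v)\},\qquad\qquad\{x:A\mid Q\}^*:=\{x\mid Q^*\},\\
\mathrm E_\N([x]A,L,[x,y]M,K)^*&:=\{\vec v\mid\exists i\,\big(K^*(i)\wedge\It(i;L^*;ky.M^*[\{k\}/x])(\vec v)\big)\}.
\end{align*}
Names of small propositions become definite formulas. Membership of $M$ in $K$ goes to $K^*(M^*)$, equality of $M$ and $K$ to $\exists i\,(M^*(i)\wedge K^*(i))$, and a small quantifier on $x$ applied to $Q$ goes to $\forall i\,Q^*[\{i\}/x]$. In propositions, a decoded name keeps its translation, and $\forall x:A$ is relativized to $x\simeq_Ax$. For $A=T(M)$ the two readings of the quantifier agree, by {\tt Ext}. The translation commutes with substitution.

By induction on derivations, $\W$ proves the following for any two assignments related by $\simeq$ along the context. Well-typed terms take related values, and so do judgementally equal terms. Well-formed propositions and names take equivalent values, and so do judgementally equal ones. Derivable entailments hold.

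For the constructors other than $\mathrm E_\N$, typing and congruence follow from the definition of $\simeq$. For $\mathrm E_\N$, one shows by {\tt Ind} on $i$ that the two $i$-th iterates are related by $\simeq_A$; the two values of $K^*$ are the same singleton. The computation rules hold up to $\doteq$, by {\tt Abs}, {\tt It0}, {\tt It1} and {\tt Ext}. The $\eta$-rules and substitution of equals are valid because the terms exchanged are related and propositions respect $\simeq$. The logical rules are preserved by relativization, and induction becomes {\tt Ind} for $\psi^*[\{k\}/x]$.

Finally, interpret the variable for $P$ by $\{x\mid\exists i\,(x(i)\wedge P(i))\}$. By their recursion equations, the terms for the functions of $\mathcal L$ act correctly on singletons. So each arithmetical sentence is equivalent to its translation.
\end{proof}

Since $|\mathbf{ACA}|=\varepsilon_{\eps}<\vp_{\eps}0$, this confirms the conjecture of Adams and Luo. The first order of sets would already suffice for that purpose, as $\varepsilon_{\eps}<\vp_\omega0$.

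\section{Schematic extension}

Feferman's substitution rule allows one to pass from a derived arithmetical sentence $\psi(P)$ to $\psi(B/P)$, for any formula $B(x)$. In the schematic version of $\mathbf{KF}$ it raises the ordinal from $\vp_{\eps}0$ to $\Gamma_0$ \cite{fef91}. Let $(\W^n)^*$ and $\W^*$ be the closures of our theories under this rule, where $B$ may contain parameters and set quantifiers.

\begin{proposition}\label{prop:schem}
$(\W^n)^*$ has the same arithmetical theorems as $\W^n$. Hence $|\W^*|=\vp_{\eps}0$.
\end{proposition}

\begin{proof}
We show, by induction on the number of applications of the rule, that an arithmetical theorem of $(\W^n)^*$ is provable in $\HH_{<\omega_{n+1}}$. Its proof is a derivation in $\W^n$ from finitely many conclusions $\psi(B/P)$ of the rule. By the induction hypothesis, the premisses $\psi(P)$ are provable in one $\HH_\beta$ with $\beta\prec\omega_{n+1}$. Interpret the derivation in $\HH_\alpha$, as in Proposition \ref{prop:upper}. The interpretation of $\psi(B/P)$ is equivalent to $\psi(B'/P)$, where $B'(x,\vec z)$ interprets $B$. Here $B'$ is arithmetical in the rows below $\alpha$ of a single predicate $H_\A$, and $\vec z$ are number parameters.

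It suffices to prove $\psi(B'/P)$ in $\HH_{\alpha+\beta}$, since $\alpha+\beta\prec\omega_{n+1}$. For each operator form $\mathcal B$ in the proof of $\psi(P)$, define an operator form $\mathcal C$ as follows. On rows below $\alpha$ it agrees with $\A$. At row $\alpha+\xi$ and argument $(\vec z,u)$ it is $\mathcal B(X,\xi,u)$, with $X(\eta,v)$ replaced by $X(\alpha+\eta,(\vec z,v))$, and with $P(x)$ replaced by $B'(x,\vec z)$ as computed from the rows of $X$ below $\alpha$. By transfinite induction, $H_{\mathcal C}$ agrees with $H_\A$ below $\alpha$. Thus
\[
P(x)\mapsto B'(x,\vec z),\qquad H_{\mathcal B}(\xi,u)\mapsto H_{\mathcal C}(\alpha+\xi,(\vec z,u))
\]
turns the axioms used in the proof of $\psi(P)$ into theorems of $\HH_{\alpha+\beta}$, and its conclusion into $\psi(B'/P)$.
\end{proof}

\section{Iteration and predicativity}

Weyl's continuum consists of the real numbers that his principles define. The preceding analysis also identifies these.

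\begin{corollary}
A set of numbers is the value, in the full structure, of a closed $P$-free term of $\W^n$ if and only if it is recursive in the $\beta$-th Turing jump of $\emptyset$ for some $\beta<\omega_{n+1}$. For $\W$ the bound is $\eps$.
\end{corollary}

\begin{proof}
The Turing jump hierarchy is given by an operator form. So Theorem \ref{thm:hier} and one further abstraction define every set of the stated kind. Conversely, let $S$ be a closed $P$-free term of category $[\iota]$, and take $P$ empty. By induction on levels, $\Tr$ agrees with truth in the full structure on determinate sentences. By Lemma \ref{lem:fund}, all sentences $S(k)$ are determinate below some $\alpha=\omega_n(d)$. The value of $S$ is therefore arithmetical in the first $\alpha$ rows of some $H_\A$. Each row is obtained from the earlier ones by a fixed finite number of jumps, uniformly. Hence the value of $S$ is recursive in the jump of level $\alpha+\omega<\omega_{n+1}$.
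\end{proof}

The disagreement over induction in \emph{Das Kontinuum} thus has no bearing on the arithmetical strength of the system. What matters is the order of the sets that may be iterated. With sets of numbers one reaches $\vp_\omega0$, the ordinal of $\mathbf{PKF}$. With the sets of sets that Weyl uses for cardinality, one reaches $\vp_{\omega^\omega}0$. No bounded order exhausts the principle, and all orders together give the ordinal of $\mathbf{KF}$ and $\mathbf{KFL}$. The system is therefore much stronger than $\mathbf{ACA}_0$, but remains below the Feferman--Sch\"utte bound $\Gamma_0$, even with the substitution rule.

These are theorems about formalizations, and Weyl's text admits others. They apply to any theory that interprets $\W_0$ or $\W_-$ and is interpretable in $\W$, with arithmetical sentences preserved. We have verified this for $\LTT$, but not for the system of \cite{avr20}. We also leave open whether extensionality is needed when induction is restricted, since our proof of Proposition \ref{prop:hull} uses it.

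\end{document}
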